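# Quasi-particle lifetime, critical temperature and pairing gap of uniform and trapped Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correction of first order in $T_c/\epsilon_F$ to the critical temperature of an attractive Fermi gas, to all orders in the interaction strength $\lambda$. It is fixed by the quasi-particle width $\gamma_F$ at the Fermi level alone, $\delta\ln T_c=-\pi\gamma_F/4T_c$. The retardation of the induced interaction, nominally of the same order, contributes exactly zero. We evaluate the shift in closed form through order $\lambda^3$, for a uniform gas and for a large harmonically trapped cloud. We also obtain the corresponding correction to the zero-temperature gap, one order beyond the best existing result, and the leading departure of the ratio between gap and $T_c$ from its BCS value.

## 1. Introduction

Feshbach resonances make it possible to follow a Fermi superfluid continuously from weak to strong attraction. Even at the weak end, mean-field theory is not quantitative. Gor'kov and Melik-Barkhudarov (GMB) showed that the polarization of the medium lowers $T_c$ by a factor $(4e)^{1/3}$, however small the scattering length $a_F$ [1, 2].

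Giorgetti *et al* [3] studied what happens as the attraction grows. They calculated the effects on $T_c$ of the effective mass, quasi-particle strength, lifetime and induced interaction, for 1000 atoms in a spherical well and in a harmonic trap. They used the random phase approximation (RPA) and a one pole approximation, and treated the lifetime as in Ref. [4]. The width gave the largest reduction at their strongest coupling, where the one pole approximation was no longer reliable. Their values also differed considerably from those of Combescot [5], and they left open which approximations should be trusted. More elaborate numerical schemes have followed [6, 7].

The best controlled results are recent. Beane, Farrell and Shotwell [8], correcting Ref. [9], obtained the first term beyond GMB in closed form. Written for the transition temperature, their series is

$$
\ln\frac{T_0}{\epsilon_F}=-\frac1\lambda+\ln\Big[\frac{e^{C}}{\pi}\Big(\frac2e\Big)^{7/3}\Big]+c\,\lambda+O(\lambda^2),\qquad c=0.15263\ldots \tag{1}
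$$

They also found that the zero-temperature gap differs from $\Delta_0=\pi e^{-C}T_0$ by a large relative amount, $24.32\,\lambda^2\Delta_0/\epsilon_F$. They assumed that higher diagrams leave this coefficient unchanged. The next coefficient, which was unknown, dominates their uncertainty for $k_F|a_F|>0.76$. They did not consider the analogous term in $T_c$, which is where the thermal lifetime enters.

Here we calculate both terms to all orders in $\lambda$, in terms of the quasi-particle scattering amplitude, and evaluate the first two coefficients of each. Neither the RPA nor the one pole approximation is used. The expansion in $T_c/\epsilon_F$ on which we rely is due to Rainer and Serene [10], who developed it for $^3$He with $T_c$ as an input. To our knowledge the results it gives here, Eqs. (14), (16), (19)–(21) and (23), are new, apart from the terms taken from Eq. (1) and the leading term of Eq. (20).

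Section 2 derives the general formulas. Section 3 applies them to the uniform and the trapped gas, and Section 4 contains the conclusions. Spin sums and integrals are collected in the Appendix.

We set $\hbar=k_B=1$, $\lambda=2k_F|a_F|/\pi$ and $t=T_c/\epsilon_F$. Euler's constant is $C$ and Catalan's constant is $G$. Since $\ln t\simeq-1/\lambda$, "order $t^j$" allows for powers of $\lambda$ and $\ln t$. As usual in Fermi liquid theory, statements to all orders refer to the diagrammatic series, whose convergence we do not address.

## 2. Theoretical tools

We consider two equally populated spin states with a zero-range interaction and $a_F<0$. The gas is uniform until Section 3.2. We write $Z$ for the quasi-particle strength, $m^*$ for the effective mass, $N^*=m^*k_F/2\pi^2$ and $\epsilon^*=k_F^2/2m^*$.

### 2.1 Expansion in $T_c/\epsilon_F$

We give the counting of Ref. [10] in space and imaginary time. Separate the low-energy modes with a smooth cutoff $\Lambda$, where $T_c\ll\Lambda\ll\epsilon_F$. Eliminating the other modes produces number-conserving vertices which are smooth in the frequencies $\omega$ and energies $\xi$ of their legs. These vertices do not depend on $T$, because Matsubara sums of smooth functions equal the corresponding integrals to all orders in $T$.

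In units $k_F=\epsilon_F=1$, take times $\tau\sim1/t$ and distances $r\ll1/t$. The normal and anomalous propagators are then, up to sign conventions, $ZN^*j_0(k_Fr)$ times

$$
g(\tau)=\pi T\sum_n g_n\sin\omega_n\tau,\qquad f(\tau)=\pi T\sum_n f_n\cos\omega_n\tau. \tag{2}
$$

Here $j_0(z)=\sin z/z$ and $\omega_n=(2n+1)\pi T$. The $\xi$-integrated propagators obey $g_n^2+f_n^2=1$. Each line is of order $t$, and falls to order $t^2$ at $r\sim1/t$.

Consider a skeleton diagram for the grand potential with $L$ lines and $V$ vertices, separated by times of order $1/t$. Vertices that stay within a $T$-independent time and distance of each other count as one. Every cut of a skeleton diagram crosses at least four lines, so $L\ge2V$. There are two cases.

1. All vertices are close in space. The diagram is then of order $t^{L-V+1}$.
2. The vertices form $p\ge2$ groups at distances of order $1/t$. At least $2p$ lines acquire an extra factor $t$, and the relative positions give $t^{-3(p-1)}$. The order is $t^{L-V+4-p}$. This is $t^4$ or smaller, because $L-V\ge V\ge p$.

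Intermediate scales supply only logarithms. The second case contains the long-wavelength collective modes and the critical pair fluctuations. They shift $T_c$ at relative order $t^2$, as is known from fluctuation theory [11].

The leading order, $t^2$, consists of the free quasi-particle term and the diagram $V=1$, $L=2$. At order $t^3$ there are three candidates:

- the first Taylor corrections in $\xi$ and $\omega$ to the leading terms;
- the diagram $V=1$, $L=3$;
- the diagram $V=2$, $L=4$.

The reflection $(\xi,\omega)\to(-\xi,-\omega)$ reverses the sign of a normal line and preserves an anomalous one. Anomalous lines occur in pairs. The first two candidates are therefore odd and vanish.

In the third, each vertex is the full normal-state scattering amplitude, with all four legs on the Fermi surface. Let $M(s,x,y)$ be $Z^2N^*$ times this amplitude for $\mathbf p_1\!\uparrow,\mathbf p_2\!\downarrow\ \to\ \mathbf p_3\!\uparrow,\mathbf p_4\!\downarrow$, where

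$$
2k_F\,(s,x,y)=\big(|\mathbf p_1+\mathbf p_2|,\ |\mathbf p_1-\mathbf p_3|,\ |\mathbf p_1-\mathbf p_4|\big),\qquad s^2+x^2+y^2=1.
$$

Appendix A.1 evaluates the diagram. The grand potential per unit volume becomes

$$
\frac{\Omega}{N^*}=-2\pi T\sum_n\omega_ng_n-\lambda_\Lambda f(0)^2-\frac1{8\epsilon^*}\int_0^{1/T}\!d\tau\,\big[A(g^4+f^4)-2Bg^2f^2\big], \tag{3}
$$

with

$$
A=\big\langle M_{sxy}(2M_{sxy}-M_{syx})\big\rangle,\qquad B=\big\langle M_{sxy}(M_{xsy}+2M_{ysx}-2M_{yxs})\big\rangle. \tag{4}
$$

The subscripts give the order of the arguments of $M$. The brackets denote the uniform average over the positive octant of the unit sphere.

The first two terms of Eq. (3) are BCS theory with a renormalized coupling $\lambda_\Lambda$. They define $T_0$, whose expansion is Eq. (1). They also give $\Delta_0=\pi e^{-C}T_0$ to all orders in $\lambda$.

### 2.2 Removal of the cutoff

Without the cutoff, the integral in Eq. (3) diverges at its end points. We need its part of order $t^3$, which on dimensional grounds is its term of order $\Lambda^0$. We now show that this is the Hadamard finite part (f.p.). That is, one removes intervals of length $\eta$ at the ends, expands in $\eta$, and keeps the term free of $\eta$ and $\ln\eta$.

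The cutoff multiplies each Fourier coefficient by a smooth, even, rapidly decreasing function of $\omega_n/\Lambda$, equal to one near the origin. In time this is a convolution with a rapidly decreasing kernel of width $1/\Lambda$, whose moments beyond the zeroth all vanish. The regulated and unregulated integrands thus differ appreciably only within a time of order $1/\Lambda$ of the end points, and there we may use short-time expansions.

Apart from factors $\ln|\tau|$, the expansion of $g$ contains only odd powers of $\tau$, and that of $f$ only even powers. The integrand is therefore a sum of terms $\tau^{2k}\ln^j|\tau|$. On rescaling $\tau$ by $\Lambda$, each contributes to the difference $\Lambda^{-2k-1}$ times a polynomial in $\ln\Lambda$. No term of order $\Lambda^0$ arises, which proves the statement.

The discarded terms carry even powers of $t$. In particular, those linear in $\Lambda$ are already part of $T_0$.

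### 2.3 The normal self-energy

Equation (3) is stationary when $\tilde\omega_nf_n=W_ng_n$, where

$$
\tilde\omega_n=\omega_n+\frac1{4\epsilon^*}\int_0^{1/T}\!d\tau\,(Ag^3-Bgf^2)\sin\omega_n\tau, \tag{5}
$$

$$
W_n=\Delta+\frac1{4\epsilon^*}\int_0^{1/T}\!d\tau\,(Af^3-Bg^2f)\cos\omega_n\tau,\qquad \Delta=\lambda_\Lambda f(0). \tag{6}
$$

In the normal state $g=g_0=\pi T/\sin\theta$, with $\theta=\pi T\tau$. For integer $j$ and positive odd $k$,

$$
\text{f.p.}\!\int_0^\pi\frac{\cos2j\theta}{\sin^2\theta}\,d\theta=-2\pi|j|,\qquad \text{f.p.}\!\int_0^\pi\frac{\sin k\theta}{\sin^3\theta}\,d\theta=\frac\pi2(1-k^2). \tag{7}
$$

The first is Fejér's integral, and the second follows from it by induction on $k$. Hence $\tilde\omega_n=\omega_n+\kappa(\pi^2T^2-\omega_n^2)$ for $\omega_n>0$. Continuation to real energy $\epsilon$ gives a pole at $\xi-i\gamma$, with

$$
\gamma(\epsilon)=\kappa(\pi^2T^2+\epsilon^2),\qquad \kappa=\frac{\pi A}{8\epsilon^*},\qquad \gamma_F\equiv\gamma(0). \tag{8}
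$$

This is the familiar Fermi liquid width. For $A=\lambda^2$ and $T=0$ it is Galitskii's result [12], which checks the normalization of Eq. (3).

### 2.4 The anomalous self-energy

To first order in $f$, Eqs. (6) and (7) give

$$
W_n=\pi T\sum_m\Big[\lambda_\Lambda+\frac{\pi B}{4\epsilon^*}\,|\omega_n-\omega_m|\Big]f_m. \tag{9}
$$

The second term is the retardation of the induced interaction, caused by the damping of the exchanged fluctuations. At thermal frequencies its relative size is comparable to $\gamma_F/T$. A calculation of the lifetime effect must therefore keep it.

### 2.5 The gap equation at $T_c$

At $T_c$ the part of Eq. (3) quadratic in $f_n$ acquires a zero mode. To first order in $t$ we may evaluate it on the unperturbed mode,

$$
f_n=\frac{\Delta}{|\omega_n|},\qquad \delta g_n=-\frac{\Delta^2\,\mathrm{sgn}\,\omega_n}{2\omega_n^2}.
$$

Let $\ell=\pi T\sum_n|\omega_n|^{-1}=1/\lambda_\Lambda-\ln(T/T_0)$. The BCS terms give $\Delta^2\ell(1-\lambda_\Lambda\ell)$, which is $\Delta^2\ln(T/T_0)$ to first order in the shift.

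In the time domain $f=-\Delta\,w$ and $\delta g=-\Delta^2S/\pi T$, where

$$
w=\ln\tan\frac\theta2,\qquad S=\sum_{k=1,3,\ldots}\frac{\sin k\theta}{k^2},\qquad w'=\frac1{\sin\theta},\qquad S'=-\frac w2.
$$

The quadratic part of the bracket in Eq. (3) is $4Ag_0^3\,\delta g-2Bg_0^2f^2$. The condition for a zero mode is thus

$$
\ln\frac{T_c}{T_0}=-\frac{\pi T_c}{4\epsilon^*}\,(2AI_1+BI_2), \tag{10}
$$

$$
I_1=\text{f.p.}\!\int_0^\pi\frac{S\,d\theta}{\sin^3\theta},\qquad I_2=\text{f.p.}\!\int_0^\pi\frac{w^2\,d\theta}{\sin^2\theta}. \tag{11}
$$

The term $I_1$ comes from the width, and $I_2$ from the retarded interaction. Direct differentiation verifies that

$$
\frac{w^2}{\sin^2\theta}=-\frac{d}{d\theta}\Big[(w^2+2)\cot\theta+\frac{2w}{\sin\theta}\Big], \tag{12}
$$

$$
\frac{S}{\sin^3\theta}=\frac{w^2}4+\frac{d}{d\theta}\Big[\frac S2\Big(w-\frac{\cos\theta}{\sin^2\theta}\Big)+\frac{w+\cos\theta}{4\sin\theta}\Big]. \tag{13}
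$$

Near either end point, both square brackets contain only odd powers of the distance from that point, multiplied by logarithms. Their finite parts vanish. Consequently

$$
I_2=0,\qquad I_1=\frac14\int_{-\infty}^{\infty}\frac{w^2\,dw}{\cosh w}=\frac{\pi^3}{16}.
$$

The coefficient $B$ drops out, and we obtain our central result:

$$
\boxed{\ \ln\frac{T_c}{T_0}=-\frac{\pi^4}{32}\,A\,\frac{T_c}{\epsilon^*}=-\frac{\pi}{4}\,\frac{\gamma_F(T_c)}{T_c}\ } \tag{14}
$$

It holds to all orders in $\lambda$, with corrections of order $t^2$.

The result can be checked without finite parts. Keep the $2J$ frequencies below $\Lambda=2\pi TJ$. The retarded term of Eq. (9) then enters $\ln T_c$ through the exact sum

$$
(\pi T)^2\sum_{n,m}\frac{|\omega_n-\omega_m|}{|\omega_n\omega_m|}=4\pi T\sum_{n=0}^{J-1}\frac{2J-2n-1}{2n+1}=2\Lambda(\ell-1).
$$

Since $\ell=\ln(2e^C\Lambda/\pi T)+O(T^2/\Lambda^2)$, this has no term linear in $T$. The width contributes

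$$
-\pi T\kappa\sum_n\frac{\pi^2T^2-\omega_n^2}{\omega_n^2}=\kappa\Big[\Lambda-\frac{\pi^3T}{4}+O\Big(\frac{T^2}\Lambda\Big)\Big],
$$

whose linear term is Eq. (14).

### 2.6 The gap equation at zero temperature

In units $\Delta_0=1$, the BCS propagators at $T=0$ are the Bessel functions $g=K_1(\tau)$ and $f=K_0(\tau)$. Define

$$
P=AK_1^3-BK_1K_0^2,\qquad R=AK_0^3-BK_1^2K_0,
$$

and put $\Delta=1+\delta$. The two ends of the time interval contribute equally to Eqs. (5) and (6). To first order, the gap function $D=\omega W/\tilde\omega$ is

$$
D(\omega)=1+\delta+\frac1{2\epsilon^*}\int_0^\infty\!d\tau\,\Big[R\cos\omega\tau-P\,\frac{\sin\omega\tau}{\omega}\Big]. \tag{15}
$$

The condition $\Delta=\lambda_\Lambda\int_0^\infty d\omega\,D/\sqrt{\omega^2+D^2}$, with the cutoff understood, linearizes to

$$
\frac{\delta}{\lambda_\Lambda}=\int_0^\infty\!d\omega\,\frac{\omega^2\,(D-1)}{(\omega^2+1)^{3/2}}.
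$$

With the weight $\omega^2(\omega^2+1)^{-3/2}$, the functions $1$, $\cos\omega\tau$ and $\sin\omega\tau/\omega$ integrate to $1/\lambda_\Lambda-1$, $K_0-\tau K_1$ and $\tau K_0$. The Cooper logarithm $1/\lambda_\Lambda$ cancels, leaving

$$
\delta=\frac1{2\epsilon^*}\int_0^\infty d\tau\,\big[R(K_0-\tau K_1)-P\,\tau K_0\big].
$$

The excitation gap $E_g$ solves $E_g=D(iE_g)$. Equation (15) can be continued to $\omega=i$ because $P$ and $R$ decay as $e^{-3\tau}$. The integrands again contain only even powers of $\tau$, so Section 2.2 applies. Restoring units,

$$
\ln\frac{E_g}{\Delta_0}=\frac{\Delta_0}{2\epsilon^*}\ \text{f.p.}\!\int_0^\infty\!d\tau\,\big[R\,(K_0-\tau K_1+\cosh\tau)-P\,(\tau K_0+\sinh\tau)\big]. \tag{16}
$$

This too holds to all orders in $\lambda$. When $A=B$, the right-hand side is $QA\Delta_0/\epsilon^*$, where (Appendix A.2)

$$
Q=\frac12\,\text{f.p.}\!\int_0^\infty\!d\tau\,(K_0^2-K_1^2)(K_0^2+K_0\cosh\tau+K_1\sinh\tau)\simeq24.324.
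$$

This is the coefficient that Ref. [8] obtained by a different method. Equation (16) also justifies the assumption made there. All Cooper logarithms are absorbed in $\Delta_0$, and higher diagrams enter otherwise only through $A$, $B$ and $m^*$.

## 3. Results

### 3.1 Uniform system

Both $Z$ and $m^*/m$ equal $1+O(\lambda^2)$. Through second order, $M$ therefore consists of the contact term and the standard particle–particle and crossed particle–hole bubbles (see Refs. [1, 12], and Ref. [13] for a recent second-order treatment):

$$
M=-\lambda+\lambda^2\,[\chi(y)-\Pi(s)]+O(\lambda^3), \tag{17}
$$

$$
\chi(y)=\frac12+\frac{1-y^2}{2y}\,\mathrm{artanh}\,y,\qquad \Pi(s)=\sqrt{1-s^2}\ \mathrm{artanh}\sqrt{1-s^2}-1.
$$

Each coordinate on the octant is uniformly distributed on $[0,1]$. Using $\int_0^1y^{-1}\mathrm{artanh}\,y\,dy=\pi^2/8$ and $\int_0^1y\,\mathrm{artanh}\,y\,dy=1/2$, and setting $s=\cos\phi$, we find

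$$
\langle\chi\rangle=\frac14+\frac{\pi^2}{16},\qquad \langle\Pi\rangle=\int_0^{\pi/2}\!\sin^2\!\phi\ \mathrm{artanh}(\sin\phi)\,d\phi-1=G-\frac12.
$$

The average is invariant under permutations of $s,x,y$, and the coefficients in each expression of Eq. (4) add up to one. Thus $A$ and $B$ both equal $\langle M\rangle^2$, up to terms quadratic in $M-\langle M\rangle$, which are of order $\lambda^4$. Hence

$$
A,\ B=\lambda^2\,[1-b\lambda+O(\lambda^2)],\qquad b=\frac32+\frac{\pi^2}8-2G\simeq0.90177. \tag{18}
$$

The terms of order $t$ in the critical temperature and in the gap are then

$$
\ln\frac{T_c}{T_0}=-\frac{\pi^4}{32}\,\lambda^2\,[1-b\lambda+O(\lambda^2)]\,\frac{T_c}{\epsilon_F}, \tag{19}
$$

$$
\ln\frac{E_g}{\Delta_0}=Q\,\lambda^2\,[1-b\lambda+O(\lambda^2)]\,\frac{\Delta_0}{\epsilon_F}. \tag{20}
$$

Reference [8] writes $\ln(E_g/\epsilon_F)=\sum c_{n,m}(-\lambda)^nx_0^m$, with $x_0$ the GMB gap in units of $\epsilon_F$. Since $\Delta_0/\epsilon_F=x_0(1+c\lambda+\ldots)$, Eq. (20) gives the coefficient left undetermined there:

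$$
c_{3,1}=(b-c)\,Q\simeq18.22.
$$

At $k_Fa_F=-1$ this term removes almost half of the enhancement due to $c_{2,1}=Q$. The prediction of Ref. [8] lies above the Monte Carlo and experimental values at that coupling, so the correction goes in the right direction. A truncated series is, however, only indicative there.

The unknown $\lambda^2$ term of Eq. (1) is asymptotically larger than the terms (19) and (20). The whole series (1) cancels in the ratio of the two quantities:

$$
\frac{E_g}{T_c}=\frac{\pi}{e^C}\Big\{1+\Big(\frac{\pi Q}{e^C}+\frac{\pi^4}{32}\Big)\lambda^2\,[1-b\lambda+O(\lambda^2)]\,\frac{T_c}{\epsilon_F}\Big\}. \tag{21}
$$

The constant in parentheses is $45.95$. No larger term has been omitted, so this is the leading deviation of the dilute gas from the BCS ratio.

**Table 1.** The truncated formulas at the couplings considered in Ref. [3], with $T_c$ replaced by $T_0$ on the right-hand sides.

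| | $\lambda=0.2$ | $\lambda=0.4$ | $\lambda=0.6$ |
|---|---|---|---|
| $T_0/\epsilon_F$, Eq. (1) | 0.0019 | 0.024 | 0.057 |
| $\ln(T_c/T_0)$, Eq. (19) | −0.0002 | −0.008 | −0.03 |
| $\ln(E_g/\Delta_0)$, leading term | 0.0033 | 0.17 | 0.89 |
| $\ln(E_g/\Delta_0)$, Eq. (20) | 0.0027 | 0.11 | 0.41 |

We can now assess the one pole treatment of the lifetime [3, 4]. It replaces $\ell$ by

$$
T\sum_n\int\frac{d\epsilon}{[\,|\omega_n|+\gamma(\epsilon)]^2+\epsilon^2}.
$$

With the width (8), the first-order change is $-\pi T\sum_n(\gamma_F/\omega_n^2+\kappa)$. The first term reproduces Eq. (14). The thermal part of that treatment is thus correct at this order, because $I_2$ vanishes.

The second term is a contribution of order $\lambda^2$ to $\ln T_0$. It is controlled by the cutoff and independent of temperature, and it cannot be separated from the other terms of that order. The reductions attributed to the width in Ref. [3] include this piece.

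### 3.2 Trapped system

For $N$ atoms in a harmonic trap of frequency $\omega_0$, define $\epsilon_N=k_N^2/2m=(3N)^{1/3}\omega_0$ and $\lambda_N=2k_N|a_F|/\pi$. We take $N\to\infty$ at fixed $\lambda_N$. The transition then occurs at the $T_c$ of a uniform gas with the central density [14].

The attraction compresses the cloud, an effect included at the mean-field level in Ref. [15]. Because of the term $1/\lambda$ in Eq. (1), we need the compression to second order. Thermal changes of the profile are of order $t^2$ and can be dropped.

The equation of state is [12]

$$
\mu=\epsilon_F\Big(1-\frac23\lambda+\sigma\lambda^2+\ldots\Big),\qquad \sigma=\frac{11-2\ln2}{15}.
$$

With $k_\mu=\sqrt{2m\mu}$ and $\lambda_\mu=2k_\mu|a_F|/\pi$, its inverse is

$$
k_F^3=k_\mu^3\,\big[1+\lambda_\mu+\big(\tfrac76-\tfrac32\sigma\big)\lambda_\mu^2+\ldots\big].
$$

In the trap $k_\mu\propto(1-u^2)^{1/2}$, where $u$ is the radius in units of the cloud radius. The integrals $\int_0^1u^2(1-u^2)^{j/2}du$ are $\pi/32$, $8/105$ and $5\pi/256$ for $j=3,4,5$. In terms of central values, the normalization of the density reads

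$$
k_N^3=k_\mu^3\,\big[1+\rho\lambda_\mu+\tfrac58\big(\tfrac76-\tfrac32\sigma\big)\lambda_\mu^2+\ldots\big],\qquad \rho=\frac{256}{105\pi}.
$$

Eliminating $k_\mu$ gives the central parameters, up to terms of order $\lambda_N^2$:

$$
\frac1\lambda=\frac1{\lambda_N}-\frac{1-\rho}3+\Big(\frac{3\sigma}{16}+\frac{11}{144}-\frac{2\rho^2}9\Big)\lambda_N,\qquad \ln\frac{\epsilon_F}{\epsilon_N}=\frac{2(1-\rho)}3\lambda_N. \tag{22}
$$

The combination $\lambda^2/\epsilon_F$ does not depend on the density. Equations (1), (19) and (22) therefore give, through order $t$,

$$
\ln\frac{T_c}{\epsilon_N}=-\frac1{\lambda_N}+\ln0.2985+0.2392\,\lambda_N+O(\lambda_N^2)-\frac{\pi^4}{32}\lambda_N^2\,[1-b\lambda_N+O(\lambda_N^2)]\,\frac{T_c}{\epsilon_N}. \tag{23}
$$

At finite $N$ one must add the gradient correction of Baranov and Petrov [14], approximately $-0.40\,(\omega_0/T_c)\sqrt{1+1/(2\lambda)}$. It vanishes as $N^{-1/3}$, but it can exceed the lifetime term in clouds of realistic size. Our expansion does not cover the regime $T_c\lesssim\omega_0$, where individual shells matter and where the 1000-atom trap of Ref. [3] lies.

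## 4. Conclusions

To first order in $T_c/\epsilon_F$, and to all orders in the interaction, collisions between quasi-particles lower the critical temperature by $\pi\gamma_F/4$. The retarded induced interaction neither offsets nor increases this shift. The shift can thus be inferred from a single property of the normal state, with no model for the density and spin fluctuations.

The same collisions raise the zero-temperature gap of the dilute gas by a relative amount about fourteen times larger. At the next order in the interaction, both effects are reduced by the common factor $1-(3/2+\pi^2/8-2G)\lambda$. Together they give the leading correction to the BCS ratio. The absolute value of $T_c$ remains limited by the $\lambda^2$ term of Eq. (1), which we have not calculated.

## Appendix

### A.1 The two-vertex diagram

The diagram is $-\frac12\int_0^{1/T}d\tau\,\langle H'(\tau)H'(0)\rangle$, with all four lines joining the two vertices. For unit volume,

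$$
H'=\frac1{4N^*}\sum\Gamma_{12;34}\,c_1^\dagger c_2^\dagger c_4c_3,\qquad \Gamma=M_{sxy}-M_{syx}X,
$$

where $X$ exchanges the two spins. The four $\xi$ integrals give $N^{*4}$ times products of $g$ and $f$. The angular integrals, with momentum conservation, have total weight $\int d^3r\,j_0^4(k_Fr)=\pi^2/k_F^3$. The prefactor is thus $-\pi^2N^{*2}/2k_F^3=-N^*/8\epsilon^*$.

The total momentum $\mathbf q$ of two particles on the Fermi surface has a density proportional to $1/q$. The incoming and outgoing pairs together give $d^3q/q^2$, so $s$ is uniform. The angle $\varphi$ between their relative momenta is also uniform, and

$$
(x,y)=\sqrt{1-s^2}\,\big(\sin\tfrac\varphi2,\ \cos\tfrac\varphi2\big).
$$

This is the uniform measure on the octant.

Let a bar denote a time-reversed state. There are 4 contractions with no anomalous line, 4 with four and 16 with two. Their sum is

$$
\tfrac14\,g^4\sum\Gamma_{12;34}\Gamma_{34;12}+\tfrac14\,f^4\sum\Gamma_{12;34}\Gamma_{\bar1\bar2;\bar3\bar4}+g^2f^2\sum\Gamma_{12;34}\Gamma_{3\bar2;1\bar4}.
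$$

By time reversal, the first two coefficients both average to $\frac14\langle\mathrm{Tr}\,\Gamma^2\rangle=A$.

In the last term the second vertex has arguments $(y,x,s)$. Its exchange part has the spin structure $\varepsilon_{12}\varepsilon_{34}=1-X$. The coefficient is therefore

$$
\big\langle\mathrm{Tr}\,(M_{sxy}-M_{syx}X)\,[M_{yxs}-M_{ysx}(1-X)]\big\rangle.
$$

Using $\mathrm{Tr}\,1=4$ and $\mathrm{Tr}X=2$, and relabelling the variables, this is $-2B$. For constant $M$ the sum is $M^2(g^2-f^2)^2$. This is the product of the two Nambu determinants, as it must be, and confirms the signs.

### A.2 The constant $Q$

Let $m_{n,k}=\text{f.p.}\int_0^\infty\tau^kK_0^n\,d\tau$. Reference [16] gives closed forms with the values

$$
m_{3,0}\simeq6.948823,\quad m_{3,2}\simeq0.188005,\quad m_{4,0}\simeq27.24134,\quad m_{4,2}\simeq0.195771,
$$

and the recursions

$$
(k+1)^4m_{3,k}-2(5k^2+20k+21)\,m_{3,k+2}+9\,m_{3,k+4}=0,
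$$

$$
(k+1)^5m_{4,k}-4(k+2)(5k^2+20k+23)\,m_{4,k+2}+64(k+3)\,m_{4,k+4}=0.
$$

These extend to $k=-2$, since integrations by parts leave no finite boundary terms. Using $K_0'=-K_1$ and $(\tau K_1)'=-\tau K_0$, we obtain the following finite parts for even $k\ge0$:

$$
\int K_0^2K_1^2=\frac{m_{4,-2}}{12}-\frac{m_{4,0}}3,\qquad d_k\equiv\int\tau^kK_0K_1^2=\frac{(k-1)^2}{6}\,m_{3,k-2}-\frac{m_{3,k}}2,
$$

$$
\int\tau^{k+1}K_0^2K_1=\frac{k+1}3\,m_{3,k},\qquad \int\tau^{k+1}K_1^3=\frac{3\,d_{k+2}}{k-1}.
$$

Expanding the hyperbolic functions in the definition of $Q$ gives

$$
Q=\frac23\,m_{4,0}-\frac83\,m_{4,2}+\sum_{k=0,2,\ldots}\frac1{2\,k!}\Big[\frac43\,m_{3,k}-d_k-\frac{3\,d_{k+2}}{k^2-1}\Big].
$$

The first two terms give $17.6388$. The series is $6.9488-0.2607-0.0033-0.0001-\ldots=6.6847$. These agree separately with the two contributions listed in Ref. [8].
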